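\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{\Large\bf The gyrokinetic limit for planar Coulomb particles:\\ from Newton's equations to the vortex-wave system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ plasma particles and $N$ point charges in the plane under a magnetic field of strength $1/\eps$. The Coulomb force is modified only below a radius $\sigma$, which may be as small as $\exp(-\eps^{-1/19})$. For all data satisfying energy and moment bounds, every limit as $n\to\infty$ and $\eps\to0$ solves the Euler equation without defect measure. For smooth limiting data the whole family converges to the solution of the vortex-wave system, globally in time. The plasma may be hot, the data need not be random, and $n$ and $\eps$ are unrelated. A lower bound on $\sigma$ is necessary: if $\eps^2\ln(1/\sigma)\to\infty$, we construct solutions whose limit has a non-zero defect. The convergence theorem also holds for the Vlasov-Poisson system with point charges and the exact Coulomb force when $\|f^0_\eps\|_\infty\le\exp(\eps^{-1/20})$. The main tool is a bound on the mutual winding of the particles, obtained by compensated integrability.

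\noindent{\bf MR Subject Classification:} 35Q83; 35Q31; 35Q70; 82D10.
\end{abstract}

\section{Introduction and main results}

We consider Newton's equations for $N+n$ repelling particles with weights $q_i>0$ in a strong magnetic field:
\begin{equation}\label{N}\tag{$\mathbf{N}^\eps$}
\dot X_i=\frac{V_i}{\eps},\qquad
\dot V_i=\frac{V_i^\perp}{\eps^2}+\frac1\eps\sum_{j}q_jK_\sigma(X_i-X_j),\qquad
K_\sigma(x)=\frac{x}{\max(|x|,\sigma)^2}.
\end{equation}
Here $X_i,V_i\in\R^2$, $(v_1,v_2)^\perp=(-v_2,v_1)$, and $K_0$ is the Coulomb kernel, with $K_0(0)=0$. The first $N$ particles are the point charges. They have weight $1$, positions $\xi_{\alpha,\eps}$ and velocities $\eta_{\alpha,\eps}$. The other $n$ particles form the plasma, with density $\rho_\eps=\sum_{i>N}q_i\delta_{X_i}$, and typically $q_i=1/n$. The number $N$ is fixed, while $n$, $q_i$ and $\sigma$ depend on $\eps$.

We treat at the same time the Plasma-Charge model, in which the plasma has a phase space density and $\rho_\eps=\int f_\eps\dd v$:
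\begin{equation}\label{V}\tag{$\mathbf{V}^\eps$}
\left\{\begin{aligned}
&\partial_tf_\eps+\frac v\eps\cdot\nabla_xf_\eps+\Big(\frac{v^\perp}{\eps^2}+\frac{K_0*\mu_\eps}{\eps}\Big)\cdot\nabla_vf_\eps=0,\\
&\dot\xi_{\alpha,\eps}=\frac{\eta_{\alpha,\eps}}\eps,\qquad
\dot\eta_{\alpha,\eps}=\frac{\eta_{\alpha,\eps}^\perp}{\eps^2}+\frac{(K_0*\mu_\eps)(\xi_{\alpha,\eps})}{\eps}.
\end{aligned}\right.
\end{equation}
In both models $\mu_\eps=\rho_\eps+\sum_\alpha\delta_{\xi_{\alpha,\eps}}$ is the total charge. As $\eps\to0$, the conservation laws lead only to the Euler equation with a matrix-valued defect measure $\nu$,
\begin{equation}\label{E}\tag{$\mathbf{E}_\nu$}
\partial_t\mu+\nabla\cdot\big((K_0*\mu)^\perp\mu\big)=\nabla^2:\nu .
\end{equation}
The expected limit is the vortex-wave system of Marchioro and Pulvirenti \cite{MP91}:
\begin{equation}\label{W}\tag{$\mathbf{W}$}
\partial_t\rho+(K_0*\mu)^\perp\cdot\nabla\rho=0,\qquad
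\dot\xi_\alpha=(K_0*\mu)^\perp(\xi_\alpha),\qquad \mu=\rho+\sum_\alpha\delta_{\xi_\alpha}.
\end{equation}
We ask when the defect vanishes, and when \eqref{W} really describes the limit.

\subsection{Background}

For \eqref{V} without point charges, Golse and Saint-Raymond \cite{GS99} obtained \eqref{E}. Saint-Raymond \cite{Sai02} removed the defect when $\eps\|f_\eps^0\|_\infty\to0$, and Miot \cite{Mio16} did so when $\eps^2\|f^0_\eps\|_\infty\ln(2+\|f^0_\eps\|_\infty)\to0$. The model with point charges is due to Caprino and Marchioro \cite{CM10}. Its gyrokinetic limit was studied by Miot \cite{Mio19} for $N=1$ and by Wu \cite{Wu23} for $N>1$, assuming $\eps^2\|f_\eps^0\|_\infty\to0$. Both reach \eqref{E}. They recover \eqref{W} under two additional hypotheses on the limit, namely that $\nu=0$ and that $\rho$ and $\xi_\alpha$ are regular. All these arguments use $\|f_\eps^0\|_\infty$, so they do not apply to particles.

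For particles, Han-Kwan and Iacobelli \cite{HI21} proved a combined mean-field and gyrokinetic limit in the scaling of Brenier \cite{Bre00}. Ben-Porat, Chen and Yuan \cite{BCY26} recently treated a related magnetized limit. These works use the modulated energy of Serfaty and Duerinckx \cite{Sy20}. They allow $\sigma=0$, but they require nearly monokinetic data, a regular limit, and a relation between $n$ and $\eps$. For a hot plasma, even the mean-field limit at fixed $\eps$ is usually approached through random data, as in \cite{LP17}.

The weak solutions used below go back to Delort \cite{Del91} and Schochet \cite{Sch96}. Uniqueness for \eqref{W} among bounded vorticities is studied in \cite{LM09,Mey26}.

\subsection{Contributions of the paper}

We derive \eqref{W} from \eqref{N} for a hot plasma, uniformly in $n$, and we show that the defect can occur when $\sigma$ is too small.

As in \cite{Mio16}, we follow the guiding centers $X+\eps V^\perp$. The error in their equation is a sum over pairs of terms of size $\eps|V_i-V_j|/|X_i-X_j|$, which the energy does not control. We deal with it in three steps.

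First, we split the relative velocity into its radial and angular parts. We cancel the radial part by replacing each guiding center with a Gaussian, whose covariance records the potential energy of the particle (Lemma~\ref{lem-gauss}).

Second, the angular part is the rate at which the particles wind around each other. In Sec.~\ref{sec-wind} we bound it, one dyadic scale at a time, by the determinant of the averaged mass-momentum tensor. Serre's compensated integrability \cite{Se18,Se19} controls this determinant. Only the number of scales enters the estimate, and this is why $\sigma$ may be exponentially small. Serre's theory was recently applied to the Cauchy problem for the Vlasov-Poisson system in \cite{Wan26,Kat26}.

Third, the winding bound is small only where the plasma is dilute. In Sec.~\ref{sec-weak} we project onto a line and use a sup-convolution, whose time derivative involves only the dilute region. This step is inspired by the concentration-cancellation of DiPerna and Majda \cite{DM88} and by Jensen's lemma \cite{Jen88}.

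The limit is then identified by a weak-strong uniqueness result for \eqref{W} among nonnegative measures, which needs no energy inequality.

\subsection{Notations and Definitions}

\begin{itemize}
\item In both models the particles are labelled by a finite measure space $(\Omega,\mathfrak m)$ and have trajectories $(X_a,V_a)$, $a\in\Omega$. For \eqref{N}, $\mathfrak m=\sum q_i\delta_i$. For \eqref{V}, $\mathfrak m$ is $f_\eps^0\dd x\dd v$ together with $N$ unit atoms. Thus $\mu_\eps(t)$ is the image of $\mathfrak m$ under $X(t)$.
\item $\int_a$, $\int_{a,b}$, $\int_{a,b,c}$ are integrals with respect to $\mathfrak m$ and its powers. An extra index $\theta$ means integration over $\theta\in[0,1]$. We write $X_{ab}=X_a-X_b$, and likewise for other differences of positions and velocities.
\item $H[\xi]=H(\xi,\xi)$ for a symmetric bilinear form $H$, $x\wedge v=x^\perp\cdot v$, and $\langle v\rangle=(1+|v|^2)^{1/2}$.
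\item Measures converge narrowly. The constants $C,c>0$ do not depend on $\eps$, $n$, $q_i$ or $\sigma$, and $\eps$ is always small.
\end{itemize}
For \eqref{V} we use the global solutions of \cite{CM10,Mio19,Wu23}. The density $f_\eps\ge0$ is bounded and is transported by the characteristics. Locally uniformly in time, its support is compact and avoids the point charges. We assume nothing about how this support depends on $\eps$.

\begin{Definition}
Let $g_\sigma$ be the potential with $-\nabla g_\sigma=K_\sigma$ and $g_\sigma(x)=-\ln|x|$ for $|x|\ge\sigma$, where $\sigma=0$ for \eqref{V}. The energy is $\mathcal E=\frac12\int_a|V_a|^2+\frac12\int_{a\ne b}g_\sigma(X_{ab})$. A family of initial data is admissible if
\begin{equation}\label{adm}
\int_a(1+|X_a(0)|^2)\le C,\qquad\mathcal E(0)\le C,\qquad\int_a|V_a(0)|^3\le C\eps^{-2}.
\end{equation}
\end{Definition}

\begin{Definition}
Put $\HH_\Phi[\mu]=\frac12\iint K_0(x-y)^\perp\cdot(\nabla\Phi(x)-\nabla\Phi(y))\dd\mu(x)\dd\mu(y)$. A continuous curve $\mu(t)$ of finite nonnegative measures solves the Euler equation without defect if
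\begin{equation}\label{weak}
\int\Phi\dd\mu(t)-\int\Phi\dd\mu(0)=\int_0^t\HH_\Phi[\mu(s)]\dd s\qquad\text{for all }t\text{ and all }\Phi\in C_c^\infty(\R^2).
\end{equation}
\end{Definition}

\subsection{Main results}

\begin{Theorem}\label{thm-main}
Let $N\ge0$ and $T>0$. Consider solutions with admissible data of either
\begin{itemize}
\item[\rm(N)] the system \eqref{N}, with $\max_{i>N}q_i\to0$, $\sigma\to0$ and $\sigma\ge\exp(-\eps^{-1/19})$; or
\item[\rm(V)] the system \eqref{V}, with $\|f_\eps^0\|_\infty\le\exp(\eps^{-1/20})$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[\rm(i)] Every sequence $\eps\to0$ has a subsequence along which $\rho_\eps(t)\to\rho(t)$ and $\xi_{\alpha,\eps}(t)\to\xi_\alpha(t)$, uniformly on $[0,T]$. The measure $\rho(t)$ has no atoms, the points $\xi_\alpha(t)$ are distinct, and $\rho+\sum_\alpha\delta_{\xi_\alpha}$ solves the Euler equation without defect.
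\item[\rm(ii)] Suppose that $\xi_{\alpha,\eps}(0)\to\xi^0_\alpha$ and $\rho_\eps(0)\to\rho^0\in C_c^\infty(\R^2\setminus\{\xi_1^0,\dots,\xi_N^0\})$. Then the whole family converges to the classical solution of \eqref{W} with these data.
\end{itemize}
\end{Theorem}

The next result shows that the lower bound on $\sigma$ is necessary, up to the value of the exponent. We identify $\R^2$ with $\mathbb C$.

\begin{Theorem}\label{thm-defect}
Let $\omega,T>0$ and suppose that $\eps^2\ln(1/\sigma)\to\infty$, the case $\sigma=0$ being allowed. There are admissible data for \eqref{N}, with $N=2$, $n=1$ and $q_3\to0$, such that
\[
\xi_{2,\eps}(t)\to\tfrac12e^{2i(1+\omega)t},\qquad\xi_{1,\eps}(t)\to-\tfrac12e^{2i(1+\omega)t}\qquad\text{uniformly on }[0,T].
\]
Two unit point vortices at distance $1$ rotate with angular velocity $2$, so this limit violates \eqref{weak}.
\end{Theorem}

\begin{Remark}
Take $q_i=1/n$ and draw the plasma particles independently from any fixed law with a finite third velocity moment and with spatial marginal $\rho^0$ as in (ii). The data are admissible almost surely, so (ii) applies however $n\to\infty$ and $\eps\to0$. If $\eps=n^{-\gamma}$, the radius may be $\exp(-n^{\gamma/19})$.
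\end{Remark}

\begin{Remark}
Theorem~\ref{thm-main} covers the solutions of \eqref{N} with $\sigma=0$ whose mutual distances stay above $\exp(-\eps^{-1/19})$. By the energy bound this is automatic when $q_i=1/n$ and $n\le\eps^{-1/40}$. We do not know whether it holds with high probability for larger $n$.
\end{Remark}

\begin{Remark}
We do not determine the critical exponent, which lies between $1/19$ and $2$. Nor do we decide whether a defect can occur for \eqref{V} when $\|f_\eps^0\|_\infty$ is unrestricted. The last condition in \eqref{adm} is not assumed in \cite{Mio19,Wu23}. It holds, for instance, if the initial speeds are $O(\eps^{-2})$.
\end{Remark}

\section{The point charge model: a non-zero defect}

We prove Theorem~\ref{thm-defect} by trapping a light, fast particle between the two charges. Its weight disappears in the limit, but the pressure it exerts remains.

Choose $v_0\le\eps^{-2}$ with $\eps v_0\to\infty$ and $v_0^2=o(\ln(1/\sigma))$, and put $q=q_3=\omega v_0^{-2}$. In this section a dot is a derivative in $s=t/\eps\in[0,T/\eps]$, and $x\cdot y$ is the real scalar product. Write
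\[
D=\xi_2-\xi_1,\qquad X_3=\xi_1+yD,\qquad p=|D|^2\dot y,\qquad r=\min(|y|,|1-y|),
\]
and consider the lens
\[
\mathcal O=\{0\le y_1\le1,\ |y_2|\le\phi(y_1)\},\qquad\phi(y_1)=1-y_1^{3/2}-(1-y_1)^{3/2}.
\]
Initially the charges are at rest at $\mp\frac12$, while $V_3=v_0$ and $y=\frac12+i\theta\phi(\frac12)$ with $\theta\in[-1,1]$. These data are admissible.

We solve \eqref{N} with the kernel $K_0(x)=1/\bar x$. Proposition~\ref{prn-priori} below gives $|\dot\xi_\alpha|\le C$ and $|V_3|\le Cv_0$, and shows that all distances exceed $e^{-Cv_0^2}>\sigma$. Hence we also obtain a solution for $K_\sigma$.

\medskip\noindent{\bf Step 1: estimates while $y\in\mathcal O$.} The conservation laws \eqref{cons} give $\xi_1+\xi_2=O(\eps)$ and $|\xi_1|^2+|\xi_2|^2=\frac12+O(\eps)$. Hence $|D|=1+O(\eps)$ and $|p|\le Cv_0$. From the equation for $X_3$, subtract $1-y$ times the equation for $\xi_1$ and $y$ times the equation for $\xi_2$. This gives
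\begin{equation}\label{pdot}
\dot p=-\nabla U(y)+ibp+O(1),\qquad U(y)=-(1+q)\ln|y(1-y)|,
\end{equation}
where $b=\eps^{-1}-2\operatorname{Im}(\dot D/D)$ is real. Let $\mathcal G=K_0(y)-K_0(y-1)$. In $\mathcal O$, both $|\mathcal G|$ and $\operatorname{Re}\mathcal G$ are comparable to $1/r$. Moreover $-(y-\frac12)\cdot\nabla U=(1+q)(2-\frac12\operatorname{Re}\mathcal G)$. Differentiating $(y-\frac12)\cdot p$, we therefore find
\begin{equation}\label{virial}
\frac{1+q}2\int_0^s\operatorname{Re}\mathcal G=\int_0^s\frac{|p|^2}{|D|^2}+O(v_0\eps^{-2}).
\end{equation}
In particular $\int_0^sr^{-1}\le Cv_0^2/\eps$. Since $|U|\le Cr^{-1/2}$, it follows that $\int_0^s|U|\le Cv_0/\eps$. By \eqref{pdot}, the derivative of $|p|^2+2|D|^2U$ is $O(|p|+|U|)$. Hence
\begin{equation}\label{adiab}
|p|^2+2|D|^2U=v_0^2+O(v_0/\eps)=v_0^2(1+o(1)).
\end{equation}

\noindent{\bf Step 2: an orbit that stays in $\mathcal O$.} The vertices $0$ and $1$ are never reached. Let $\beta(y)=y_2-\phi(y_1)$, and suppose that the orbit is tangent to the upper side, so that $\beta=0$ and $\nabla\beta\cdot p=0$. Then $|p|\le C|p_1|$ and $|\phi''|\ge cr^{-1/2}$. Also
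\[
\nabla\beta\cdot K_0(y)=\frac{\phi-y_1\phi'}{|y|^2}\ge c|y|^{-1/2},
\]
and symmetrically $\nabla\beta\cdot K_0(y-1)\ge c|1-y|^{-1/2}$. So \eqref{pdot} yields
\[
\frac{\mathrm d}{\mathrm ds}(\nabla\beta\cdot p)\ge cr^{-1/2}(1+|p|^2)-C(1+|p|/\eps).
\]
By \eqref{adiab}, either $|p|\ge v_0/2$ or $r\le e^{-cv_0^2}$. In both cases the right side is positive. The lower side is treated in the same way.

Thus an orbit leaves $\mathcal O$ immediately after it first meets the boundary. Consider the set of $\theta$ for which this happens before time $T/\eps$ through the upper side, and the corresponding set for the lower side. These sets are disjoint and relatively open in $[-1,1]$, and they contain $1$ and $-1$ respectively. By connectedness, some $\theta$ lies in neither (this is Wa\.zewski's argument). We fix such a $\theta$.

\medskip\noindent{\bf Step 3: the limit.} The quantity $Z=D+i\eps\dot D=D+O(\eps)$ satisfies $\mathrm dZ/\mathrm dt=i(2+q\mathcal G)/\bar D$. Hence $\frac{\mathrm d}{\mathrm dt}\arg Z=(2+q\operatorname{Re}\mathcal G)(1+O(\eps))$. By \eqref{virial} and \eqref{adiab},
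\[
q\eps\int_0^{t/\eps}\operatorname{Re}\mathcal G\dd s=2\omega t+o(1).
\]
Therefore $D\to e^{2i(1+\omega)t}$, which proves Theorem~\ref{thm-defect}.\qed

\section{Preliminary estimates}

\subsection{Conservation laws and the key proposition}

\begin{Proposition}\label{prn-priori}
For admissible data and $\sigma\to0$, we have for all $t$
\begin{equation}\label{priori}
\int_a(1+|X_a|^2+|V_a|^2)\le C
\end{equation}
and $\int_{a\ne b}g_\sigma(X_{ab})_+\le C$. Consequently $|\xi_{\alpha,\eps}-\xi_{\beta,\eps}|\ge d_0>0$ for $\alpha\ne\beta$, and
\begin{equation}\label{NC}
\lim_{r\to0}\limsup_{\eps\to0}\sup_t\int_{a\ne b}\one_{|X_{ab}|\le r}=0.
\end{equation}
\end{Proposition}
\begin{proof}
We argue as in \cite{Mio19,Wu23}. The force is central, so the quantities
\begin{equation}\label{cons}
\mathcal E,\qquad\int_a(X_a+\eps V_a^\perp),\qquad\int_a(|X_a|^2+2\eps X_a\cdot V_a^\perp)
\end{equation}
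are conserved. Let $\mathcal I=\int_a|X_a|^2$. Since $g_\sigma\ge(g_\sigma)_+-|x|$, the first gives $\int_a|V_a|^2+\int_{a\ne b}(g_\sigma)_+\le C+C\mathcal I^{1/2}$. The last gives $\mathcal I\le C+C\eps^2\int_a|V_a|^2$. The claims follow.
\end{proof}

Throughout the rest of the paper we put
\begin{equation}\label{param}
L=\eps^{-1/19},\qquad\ell=\eps^{-7/9},\qquad h=\eps\ell=\eps^{2/9}.
\end{equation}
To treat both models together we allow a small extra force $\mathcal R$.

\begin{Proposition}\label{prn-key}
Let $(X,V)$ be bounded on $[0,T]\times\Omega$ for each $\eps$, and solve
\[
\dot X_a=\frac{V_a}\eps,\qquad\dot V_a=\frac{V_a^\perp}{\eps^2}+\frac1\eps\Big(\int_bK_\sigma(X_{ab})+\mathcal R_a\Big),
\]
where $e^{-L}\le\sigma\to0$. Assume \eqref{priori}, \eqref{NC}, the last bound in \eqref{adm}, and
\begin{equation}\label{resid}
\int_0^T\!\!\int_a(1+|V_a|^2)|\mathcal R_a|\dd t\le\eps.
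\end{equation}
Then for every $\Phi\in C_c^\infty(\R^2)$,
\[
D_\eps(\Phi):=\sup_{t\le T}\Big|\int\Phi\dd\mu_\eps(t)-\int\Phi\dd\mu_\eps(0)-\int_0^t\HH_\Phi[\mu_\eps(s)]\dd s\Big|\to0.
\]
\end{Proposition}

We work under these hypotheses until the end of Sec.~\ref{sec-weak}.

\subsection{Larmor variables}

Let $\tau=t/\eps^2$, $x_a=X_a/\eps$, $v_a=V_a$ and $\sigma'=\sigma/\eps$. A dot now denotes $\mathrm d/\mathrm d\tau$, and $I$ is any subinterval of $[0,T/\eps^2]$ of length at most $1$. With $r=|x|$ and $\bar r=\max(r,\sigma')$, define
\[
\nn(x)=\frac x{\bar r}\one_{r\le\ell},\qquad k(x)=\frac{\nn(x)}{\bar r},\qquad
\Gamma(x)=\gamma(r)\,\nn\otimes\nn,\qquad\gamma(r)=\Big(1-\frac r\ell\Big)_+\Big(\frac12+\ln\frac{\bar r}{\sigma'}\Big).
\]
Then $k\otimes x=\nn\otimes\nn$, $|\nn|\le1$ and $0\le\gamma\le L$. We write $k_{ab}=k(x_{ab})$, and similarly $\nn_{ab}$ and $\Gamma_{ab}$. The equations become
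\begin{equation}\label{micro}
\dot x_a=v_a,\qquad\dot v_a=v_a^\perp+A_a+\int_bk_{ab},\qquad
A_a=\eps\int_bK_\sigma(X_{ab})\one_{|X_{ab}|>h}+\eps\mathcal R_a.
\end{equation}
By \eqref{priori}, \eqref{resid} and \eqref{NC},
\begin{equation}\label{Abound}
\int_I\int_a(1+|v_a|^2)|A_a|\le C,\qquad\varpi_\eps:=\sup_\tau\int_{a,b}|\nn_{ab}|^2\to0.
\end{equation}
Since $k$ is odd, $\int_{a,b}k_{ab}\cdot F_a=\frac12\int_{a,b}k_{ab}\cdot(F_a-F_b)$ for any vectors $F_a$. We call this symmetrization.

The central quantity is the \emph{winding rate}
\[
w_{ab}=|k_{ab}\wedge v_{ab}|.
\]
For $\sigma'\le|x_{ab}|\le\ell$ it is the angular speed of $x_{ab}$.

\begin{Lemma}\label{lem-Gamma}
For all $x,y$ and almost every $\tau$,
\[
|\Gamma(x)-\Gamma(y)|\le\frac{CL|x-y|}{\max(|x|,|y|,\sigma')},\qquad
|\dot\Gamma_{ab}-k_{ab}\otimes v_{ab}|\le CL\Big(w_{ab}+\frac{|v_{ab}|}\ell\Big).
\]
\end{Lemma}
\begin{proof}
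The first bound follows from $|\Gamma|\le L$ and $|\nabla\Gamma|\le CL/\bar r$. For the second, write $\Gamma=\Gamma_0(r)\,\hat x\otimes\hat x$ with $\hat x=x/r$. Then $\Gamma_0'=|k|+O(L/\ell)$ and $\Gamma_0/r\le L|k|$. The first relation handles the radial component of $v_{ab}$, and the second handles its angular component.
\end{proof}

Let $\mathcal S$ be the set of scales $\ell,\ell/2,\ell/4,\dots$, ending with the first one that is at most $\sigma'$. It has at most $CL$ elements, and
\begin{equation}\label{dyadic}
\frac{\one_{r\le\ell}}{\bar r}\le2\sum_{\lambda\in\mathcal S}\frac{\one_{r\le\lambda}}\lambda .
\end{equation}
The next lemma is an interaction Morawetz estimate, in the spirit of \cite{CKSTT}.

\begin{Lemma}\label{lem-mor}
We have
\[
\int_I\int_{a,b}|k_{ab}||v_{ab}|^2\le CL,\qquad\int_I\int_{a,b,c}|k_{ac}||\Gamma_{ab}-\Gamma_{cb}|\le CL^2.
\]
\end{Lemma}
\begin{proof}
The function $m_\lambda(x)=(\lambda^2+|x|^2)^{1/2}$ is convex, $|\nabla m_\lambda|\le1$, and $\nabla^2m_\lambda\ge c/\lambda$ on $\{|x|\le\lambda\}$. Symmetrization in $(a,c)$ gives
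\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\int_{a,b}\nabla m_\lambda(x_{ab})\cdot v_{ab}
={}&\int_{a,b}\nabla^2m_\lambda(x_{ab})[v_{ab}]+\int_{a,b,c,\theta}\nabla^2m_\lambda(x_{cb}+\theta x_{ac})[\nn_{ac}]\\
&+2\int_{a,b}\nabla m_\lambda(x_{ab})\cdot(v_a^\perp+A_a).
\end{align*}
Hence
\[
\int_I\Big(\int_{a,b}\one_{|x_{ab}|\le\lambda}|v_{ab}|^2+\int_{a,b,c}\one_{|x_{ab}|,|x_{cb}|\le\lambda}|\nn_{ac}|^2\Big)\le C\lambda.
\]
By Lemma~\ref{lem-Gamma}, $|k_{ac}||\Gamma_{ab}-\Gamma_{cb}|\le CL|\nn_{ac}|^2/\max(|x_{ab}|,|x_{cb}|,\sigma')$. Now sum over $\lambda$ using \eqref{dyadic}. The triples with $\max(|x_{ab}|,|x_{cb}|)>\ell$ contribute at most $CL/\ell$.
\end{proof}

\subsection{Cancellation of the radial part}

Attach to each particle the covariance matrix
\[
\Sigma_a=\int_b(L\,\mathrm{Id}-\Gamma_{ab}),\qquad0\le\Sigma_a\le CL.
\]
Let $\zeta$ be a standard Gaussian vector in $\R^2$.

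\begin{Lemma}\label{lem-gauss}
Let $G:\R^2\to\R$ have a Lipschitz Hessian. Let $\kappa\in\{0,1\}$ and $Y_a=v_a-\kappa x_a^\perp$, and put $\nabla^jG_a=\mathbb E\,\nabla^jG(Y_a+\Sigma_a^{1/2}\zeta)$ for $j=0,1,2$. Then
\[
\frac{\mathrm d}{\mathrm d\tau}\int_aG_a=\int_a\nabla G_a\cdot\big((1-\kappa)v_a^\perp+A_a\big)+Q_1+Q_2,
\]
where
\[
|Q_1|\le C\int_{a,b}|\nabla^2G_a|\Big(Lw_{ab}+\frac{L|v_{ab}|}\ell+\kappa|\nn_{ab}|^2\Big),\qquad
\int_I|Q_2|\le C\|\nabla^3G\|_\infty(L^2+\kappa\ell\varpi_\eps).
\]
If $G$ depends on a parameter $s\in\R$, the last bound also holds with $\|Q_2\|_{L^1_s}$ on the left and $\sup_Y\|\nabla^3G(Y)\|_{L^1_s}$ on the right.
\end{Lemma}
\begin{proof}
By the heat equation, $\dot G_a=\nabla G_a\cdot\dot Y_a+\frac12\nabla^2G_a:\dot\Sigma_a$. After symmetrization, the identity holds with
\[
Q_1=\frac12\int_{a,b}\nabla^2G_a:(k_{ab}\otimes Y_{ab}-\dot\Gamma_{ab}),\qquad
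Q_2=\frac12\int_{a,b}k_{ab}\cdot(\nabla G_a-\nabla G_b-\nabla^2G_aY_{ab}).
\]
Lemma~\ref{lem-Gamma} bounds $Q_1$. By Taylor's formula in $Y$ and the heat equation in $\Sigma$, the last bracket is at most $C\|\nabla^3G\|_\infty(|Y_{ab}|^2+|\Sigma_a-\Sigma_b|)$. The integral form of the remainders gives the same bound in $L^1_s$. We conclude by Lemma~\ref{lem-mor} and the inequality $|k||x|^2\le\ell|\nn|^2$.
\end{proof}

\section{Estimates for the winding}\label{sec-wind}

In this section $\psi(\tau,x)$ is an arbitrary smooth convex Lipschitz function on $\R\times\R^2$. We put
\[
p=\nabla_x\psi,\qquad P_0=\|\partial_\tau\psi\|_\infty,\qquad P_1=\|p\|_\infty.
\]
For a pair $(a,b)$ let $(x_\theta,v_\theta)=\theta(x_a,v_a)+(1-\theta)(x_b,v_b)$. We write $H_a$ and $H_\theta$ for the space-time Hessian of $\psi$ at $(\tau,x_a)$ and $(\tau,x_\theta)$, and we identify $\nn$ with $(0,\nn)\in\R^3$. For a continuous weight $\chi(x,v)\ge0$, set
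\[
\mathcal Q_\chi[\psi]=\int_I\Big(\int_a\chi(x_a,v_a)H_a[(1,v_a)]+\int_{a,b,\theta}\chi(x_\theta,v_\theta)H_\theta[\nn_{ab}]\Big).
\]

\subsection{Compensated integrability}

\begin{Lemma}\label{lem-CI}
Suppose that $\mathcal Q_\chi[\psi]\le\alpha P_0+\beta P_1$ for all $\psi$. Let $\mathcal D\subset\R^4$ be a closed set on which $\chi\ge1$, such that the mean of $\chi$ on every segment with endpoints in $\mathcal D$ is at least $\frac13$. Then
\[
\int_I\int_{a,b}\one_{\mathcal D}(x_a,v_a)\one_{\mathcal D}(x_b,v_b)\,w_{ab}\le CL\,\alpha^{1/2}\beta.
\]
\end{Lemma}
\begin{proof}
We may assume $\alpha,\beta>0$. Consider the positive semidefinite $3\times3$ tensor
\[
\mathsf A(\tau)=\int_a\chi\,(1,v_a)^{\otimes2}\delta_{x_a}+\int_{a,b,\theta}\chi\,\nn_{ab}^{\otimes2}\delta_{x_\theta}.
\]
Let $\mathsf A_\lambda(\tau,y)=\mathsf A(\tau)(B(y,2\lambda))/(4\pi\lambda^2)$, $d=\one_I(\det\mathsf A_\lambda)^{1/2}$ and $J=\int_{\R^3}d<\infty$.

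We first show that $J\le\alpha^{1/2}\beta$, by Serre's argument \cite{Se18}. Assume $J>0$. By Brenier's theorem \cite{Bre91}, there is a convex function $\psi$ with gradient in the box $[0,1/\alpha]\times[0,1/\beta]^2$ whose gradient sends $d/J$ to the uniform probability on this box. By \cite[Thm.~4.4]{McC97}, the absolutely continuous part $H$ of its Hessian satisfies $\det H=d/(J\alpha\beta^2)$ almost everywhere on $\{d>0\}$. Average $\psi$ over discs of radius $2\lambda$, mollify it, and apply the hypothesis. Using the inequality of arithmetic and geometric means, we get
\[
3\ge\int_{I\times\R^2}\mathsf A_\lambda:H\ge3\int_{I\times\R^2}(\det\mathsf A_\lambda\det H)^{1/3}=3J^{2/3}(\alpha\beta^2)^{-1/3},
\]
as claimed.

Next we bound the determinant from below. Fix $(\tau,y)$, and let $E$ be the set of labels with $(x_a,v_a)\in\mathcal D$ and $x_a\in B(y,2\lambda)$. Assume $m=\mathfrak m(E)>0$ and put
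\[
\mathsf P=\frac1{2m}\int_{E\times E}v_{ab}\otimes v_{ab},\qquad\mathsf S=\frac13\int_{E\times E}\nn_{ab}\otimes\nn_{ab}.
\]
Then $4\pi\lambda^2\mathsf A_\lambda\ge\int_E(1,v_a)^{\otimes2}+\operatorname{diag}(0,\mathsf S)$, and the right side has determinant $m\det(\mathsf P+\mathsf S)$. In axes that diagonalize $\mathsf P$, this is at least $m(\mathsf P_{11}\mathsf S_{22}+\mathsf P_{22}\mathsf S_{11})$. Since $|\nn\wedge v|\le|\nn_1||v_2|+|\nn_2||v_1|$, the Cauchy-Schwarz inequality gives
\[
\int_{E\times E}|\nn_{ab}\wedge v_{ab}|\le C\lambda^3d(\tau,y).
\]
A pair with $|x_{ab}|\le\lambda$ lies in $B(y,2\lambda)$ for a set of $y$ of area at least $\pi\lambda^2$. Integration in $(\tau,y)$ therefore yields
\[
\frac1\lambda\int_I\int_{a,b}\one_{\mathcal D}(x_a,v_a)\one_{\mathcal D}(x_b,v_b)\one_{|x_{ab}|\le\lambda}|\nn_{ab}\wedge v_{ab}|\le CJ.
\]
We conclude by \eqref{dyadic}.
\end{proof}

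\subsection{Winding in a strip}

Fix a unit vector $e$ and a smooth function $\chi_*$ with $\one_{[-2,2]}\le\chi_*\le\one_{[-3,3]}$. For $j\in\mathbb Z$ put $\chi_j(x)=\chi_*(x\cdot e/\ell-j)$.

\begin{Lemma}\label{lem-strip}
Let $\alpha_j=\ell^{-1}+\inf_I\int_a\chi_j(x_a)$. There are $\beta_j\ge0$ with $\sum_j\beta_j\le C$ such that
\[
\int_I\int_{a,b}\one_{|x_a\cdot e-j\ell|\le\ell}\,w_{ab}\le CL\alpha_j^{1/2}\beta_j.
\]
In particular $\int_I\int_{a,b}w_{ab}\le CL$.
\end{Lemma}
\begin{proof}
By symmetrization, the derivative of $\int_a\chi_j(x_a)(\partial_\tau\psi+v_a\cdot p)(\tau,x_a)$ equals
\begin{align*}
&\int_a\Big(\chi_jH_a[(1,v_a)]+(v_a\cdot\nabla\chi_j)(\partial_\tau\psi+v_a\cdot p)+\chi_j\,p\cdot(v_a^\perp+A_a)\Big)\\
&\quad+\frac12\int_{a,b,\theta}\Big(\chi_j(x_\theta)H_\theta[\nn_{ab}]+(\nn_{ab}\cdot\nabla\chi_j(x_\theta))(\nn_{ab}\cdot p(\tau,x_\theta))\Big).
\end{align*}
Integrate over $I$. The mass $\int_a\chi_j$ varies by at most $C/\ell$ on $I$, so the terms containing $\partial_\tau\psi$ are at most $C\alpha_jP_0$. Define $\beta_j$ as the sum of $\int_a\chi_j|v_a|$ at the two ends of $I$ and
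\[
\int_I\Big(\int_a\big(|\nabla\chi_j||v_a|^2+\chi_j(|v_a|+|A_a|)\big)+\int_{a,b,\theta}|\nabla\chi_j(x_\theta)|\Big).
\]
Then $\mathcal Q_{\chi_j}[\psi]\le C(\alpha_jP_0+\beta_jP_1)$, and $\sum\beta_j\le C$ by bounded overlap. Apply Lemma~\ref{lem-CI} with $\mathcal D=\{|x\cdot e-j\ell|\le2\ell\}$, recalling that $w_{ab}=0$ when $|x_{ab}|>\ell$.
\end{proof}

\subsection{Winding of fast particles}

A fast particle is far from its guiding center, so it needs a separate estimate. Put $U_{ab}=\max(|v_a|,|v_b|)$ and $M=L^4+\sup_\tau\int_a|v_a|^3$.

\begin{Proposition}\label{prn-fast}
For every $R\ge1$,
\[
\int_I\int_{a,b}\one_{U_{ab}\ge R}\,U_{ab}w_{ab}\le CL+CL^2MR^{-2}.
\]
\end{Proposition}
\begin{proof}
Let $B=\int_I\int_{a,b}U_{ab}w_{ab}<\infty$. In Steps 1 to 3 we prove that
\begin{equation}\label{weighted}
\mathcal Q_{|v|^2}[\psi]\le CL^2P_0+C(M+LB)P_1.
\end{equation}
We call a term acceptable if its integral over $I$ is bounded in absolute value by the right side of \eqref{weighted}.

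\medskip\noindent{\bf Step 1: an auxiliary bound.} For a triple $(a,b,c)$, let $x_\pi=\pi_ax_a+\pi_bx_b+\pi_cx_c$, where
\[
(\pi_a,\pi_b,\pi_c)=(\theta\theta',\,1-\theta,\,\theta(1-\theta')),\qquad\theta,\theta'\in[0,1].
\]
The measure $\mathrm d\pi=\theta\dd\theta\dd\theta'$ is Lebesgue measure on the simplex, so it is invariant under permutations. Let $p_{\theta'}=p(\tau,x_\pi)$, and let $H_\pi$ be the Hessian at $(\tau,x_\pi)$. Then $k_{ac}\cdot\partial_{\theta'}p_{\theta'}=\theta H_\pi[\nn_{ac}]$.

Differentiate $\int_{a,b,\theta}(\partial_\tau\psi+v_\theta\cdot p)(\tau,x_\theta)$. The acceleration term is $2\int_{a,b,\theta}\theta\,\dot v_a\cdot p(\tau,x_\theta)$, and its interaction part is $\int_{a,b,c,\theta}\theta\,k_{ac}\cdot(p_1-p_0)$. Hence
\begin{equation}\label{aux}
\int_I\Big(\int_{a,b,\theta}H_\theta[(1,v_\theta)]+\int_{a,b,c}\int(\pi_a+\pi_c)H_\pi[\nn_{ac}]\dd\pi\Big)\le C(P_0+P_1).
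\end{equation}

\noindent{\bf Step 2: the weighted identity.} Let $F(\tau,x,v)=|v|^2(\partial_\tau\psi+v\cdot p)$. We symmetrize and write the difference of $\nabla_vF$ as an integral along the segment. Dropping the index $ab$ from $\nn$, $k$, $\gamma$ and $\Gamma$, we obtain
\begin{equation}\label{Fid}
\begin{aligned}
\frac{\mathrm d}{\mathrm d\tau}\int_aF={}&\int_a|v_a|^2H_a[(1,v_a)]+\int_a\nabla_vF\cdot(v_a^\perp+A_a)\\
&+\frac12\int_{a,b,\theta}\Big(|v_\theta|^2H_\theta[\nn]+2(\nn\cdot v_\theta)H_\theta((1,v_\theta),\nn)+\nabla_v^2F:k\otimes v_{ab}\Big),
\end{aligned}
\end{equation}
where $\nabla_v^2F$ is evaluated at $(\tau,x_\theta,v_\theta)$. The left side and the second term on the right are acceptable, by \eqref{Abound}.

We have $|\nabla_v^2F|\le C(P_0+U_{ab}P_1)$. By Lemmas~\ref{lem-Gamma} and \ref{lem-strip}, we may replace $k\otimes v_{ab}$ by $\dot\Gamma$ with an acceptable error. We then integrate by parts in $\tau$. The boundary terms are at most $CL(P_0+P_1)$. Since
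\[
\Gamma:\nabla_v^2F=2\gamma|\nn|^2(\partial_\tau\psi+v_\theta\cdot p)+4\gamma(\nn\cdot v_\theta)(\nn\cdot p),
\]
the last term in \eqref{Fid} becomes
\[
-2\gamma|\nn|^2H_\theta[(1,v_\theta)]-4\gamma(\nn\cdot v_\theta)H_\theta((1,v_\theta),\nn)-\dot v_\theta\cdot\mathsf N_{ab}\,p(\tau,x_\theta),
\]
where $\mathsf N=2(\operatorname{tr}\Gamma)\mathrm{Id}+4\Gamma$. By the Cauchy-Schwarz inequality for $H_\theta\ge0$, the sum of all the terms containing $H_\theta$ is at least
\[
\tfrac12|v_\theta|^2H_\theta[\nn]-CL^2H_\theta[(1,v_\theta)].
\]
The negative part is acceptable by \eqref{aux}.

\medskip\noindent{\bf Step 3: the term containing $\dot v_\theta$.} By symmetry in $(a,b)$, we may replace $\dot v_\theta$ by $2\theta\dot v_a$. The part $v_a^\perp+A_a$ contributes at most $CLP_1$. After symmetrization in $(a,c)$, there remains $\int_{a,b,c,\theta}\theta\,k_{ac}\cdot(\mathsf N_{ab}p_1-\mathsf N_{cb}p_0)$. We write
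\[
\mathsf N_{ab}p_1-\mathsf N_{cb}p_0=\mathsf N_{ab}(p_1-p_{1/2})+\mathsf N_{cb}(p_{1/2}-p_0)+(\mathsf N_{ab}-\mathsf N_{cb})p_{1/2}.
\]
By Lemma~\ref{lem-mor}, the third term contributes at most $CL^2P_1$. The first two contribute equally, as one sees by exchanging $a$ and $c$. The vector $\mathsf N_{ab}\nn_{ac}$ is a combination of $\nn_{ac}$ and $\nn_{ab}$ with coefficients $O(L)$. So the first term contributes at most
\[
CL\int_I\int_{a,b,c}\int_{\pi_a\ge\pi_c}(\pi_a+\pi_c)\big(H_\pi[\nn_{ac}]+H_\pi[\nn_{ab}]\big)\dd\pi.
\]
On $\{\pi_a\ge\pi_c\}$ we have $\pi_a+\pi_c\le1\le2(\pi_a+\pi_b)$. Hence \eqref{aux}, used also with $b$ and $c$ exchanged, bounds this by $CL(P_0+P_1)$. This proves \eqref{weighted}.

\medskip\noindent{\bf Step 4: conclusion.} Since $\int_0^1|v_\theta|^2\dd\theta\ge(|v_a|^2+|v_b|^2)/6$, Lemma~\ref{lem-CI} applies with $\chi=|v|^2/R^2$ and $\mathcal D=\{|v|\ge R\}$. For every $R>0$ it gives
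\[
\int_I\int_{a,b}\one_{|v_a|,|v_b|\ge R}\,w_{ab}\le CL^2(M+LB)R^{-3}.
\]
If $|v_{ab}|\ge U_{ab}/2$, then $U_{ab}w_{ab}\le2|k_{ab}||v_{ab}|^2$ and Lemma~\ref{lem-mor} applies. Otherwise both speeds exceed $U_{ab}/2$. Summing over dyadic values of $U_{ab}$, we get
\[
\int_I\int_{a,b}\one_{U_{ab}\ge R}\,U_{ab}w_{ab}\le CL+CL^2(M+LB)R^{-2}.
\]
With Lemma~\ref{lem-strip}, this gives $B\le CLR+CL^2(M+LB)R^{-2}$ for $R\ge1$. Taking for $R$ a large multiple of $L^{3/2}$, we find $LB\le CM$. The proposition follows.
\end{proof}

\begin{Corollary}\label{cor-fast}
We have $M\le CL^3\eps^{-2}$ and
\[
L\int_I\int_{a,b}\one_{|v_a|>\ell}\,w_{ab}\le C\eps^{1/57}.
\]
\end{Corollary}
\begin{proof}
Apply Lemma~\ref{lem-gauss} with $\kappa=0$ and $G(v)=(|v|-R)_+^3$, where $R=\eps^{-2}$. Then
\[
\|\nabla^3G\|_\infty\le C,\qquad|\nabla^2G_a|\le C(|v_a|\one_{|v_a|\ge R}+L^{1/2}),\qquad|\nabla G_a|\le C(|v_a|^2+L).
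\]
Since $\nabla G(v)\cdot v^\perp=0$, we also have
\[
|\nabla G_a\cdot v_a^\perp|\le\mathbb E\big(|\nabla G(v_a+\Sigma_a^{1/2}\zeta)|\,|\Sigma_a^{1/2}\zeta|\big)\le CL^{1/2}(|v_a|^2+L).
\]
By Lemma~\ref{lem-strip} and Proposition~\ref{prn-fast}, $\int_aG_a$ therefore changes by at most $CL^{5/2}+CL^3\eps^4M$ on each interval $I$. Initially it is at most $C\eps^{-2}$.

By convexity $G(v_a)\le G_a$, and $|v|^3\le8G(v)+2R|v|^2$. Adding $O(\eps^{-2})$ intervals, we obtain $M\le CL^{5/2}\eps^{-2}+CL^3\eps^2M$, which proves the first claim. By Proposition~\ref{prn-fast} with $R=\ell$, the second quantity is at most $CL^2/\ell+CL^6\eps^{-2}\ell^{-3}\le C\eps^{1/57}$.
\end{proof}

\section{The weak formulation}\label{sec-weak}

\subsection{Projection onto a line}

Fix a unit vector $e$ and put $e'=-e^\perp$. With $\kappa=1$, the number $\eps e'\cdot Y_a=(X_a+\eps V_a^\perp)\cdot e$ is a coordinate of the guiding center. Let $\varphi(s)=s_++\frac h2e^{-|s|/h}$, so that $\varphi''=\frac1{2h}e^{-|s|/h}$. Define
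\[
\varphi_a(t,s)=\mathbb E\,\varphi\big(s-\eps e'\cdot(Y_a+\Sigma_a^{1/2}\zeta)\big),\qquad W=\int_a\varphi_a,\qquad u=\partial_s^2W\ge0.
\]
Thus $u$ is a smoothed marginal of the guiding centers, and $0\le\partial_sW\le C$. The Gaussian shift has standard deviation at most $C\eps L^{1/2}\le h$. The projected stress of the Euler equation is
\[
S(t,s)=-\frac12\int_{a,b}\big(\one_{s>X_a\cdot e}-\one_{s>X_b\cdot e}\big)K_0(X_{ab})^\perp\cdot e.
\]

\begin{Lemma}\label{lem-dilute}
For every $\Lambda\ge1$ and every bounded interval $J$,
\[
\int_0^T\!\!\int_J\one_{u\le\Lambda}\,|\partial_tW-S|\dd s\dd t\to0\qquad\text{as }\eps\to0.
\]
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{lem-gauss} to $G(Y)=\varphi(s-\eps e'\cdot Y)$, for which $\|\nabla^3G(Y)\|_{L^1_s}=\eps^2/\ell$. With primes denoting $\partial_s$,
\[
\partial_tW=-\eps^{-1}\int_a\varphi_a'\,e'\cdot A_a+\eps^{-2}Q_1+\eps^{-2}Q_2.
\]
An integral over $[0,T]$ in $t$ is $\eps^2$ times a sum of $O(\eps^{-2})$ integrals over intervals $I$ in $\tau$. So the last term is $O(L^2/\ell+\varpi_\eps)$ in $L^1_{t,s}$.

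In the first term, $\mathcal R$ contributes $O(\eps)$ in $L^1_tL^\infty_s$. We symmetrize the rest of $A_a$ and use $\|\varphi_a'-\one_{s>X_a\cdot e}\|_{L^1_s}\le C(h+\eps|V_a|)$. The result differs from $S$ in $L^1_s$ by at most
\[
C\int_{a,b}\Big(\one_{|X_{ab}|>h}\frac{h+\eps|V_a|}{|X_{ab}|}+\one_{0<|X_{ab}|\le\max(h,\sigma)}\Big).
\]
This tends to $0$ uniformly in $t$, by \eqref{priori} and \eqref{NC}.

Since $\varphi_a''$ is a probability density, $\eps^{-2}|Q_1|\le CL\int_{a,b}\varphi_a''w_{ab}$ up to a term that is $O(L/\ell+\varpi_\eps)$ in $L^1_s$. By Corollary~\ref{cor-fast}, the labels with $|v_a|>\ell$ are negligible.

It remains to treat the slow particles. Fix $I$ and $\tau\in I$, and let $m_j=\int_a\chi_j(x_a)\one_{|v_a|\le\ell}$. By \eqref{priori}, $\alpha_j\le m_j+C/\ell\le m_j+h$. If $\chi_j(x_a)>0$ and $|v_a|\le\ell$, then $|\eps e'\cdot Y_a-jh|\le4h$, so $\varphi_a''(s)$ is comparable to $h^{-1}e^{-|s-jh|/h}$. It follows that $u\ge c\,m_jh^{-1}e^{-|s-jh|/h}$. For these labels we deduce
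\[
\int_{\{u\le\Lambda\}}\varphi_a''\dd s\le\min\Big(1,\frac{C\Lambda h}{m_j}\Big)\le C\Big(\frac{\Lambda h}{\alpha_j}\Big)^{1/2}.
\]
Lemma~\ref{lem-strip} now gives
\[
L\int_I\int_{a,b}\one_{|v_a|\le\ell}\,w_{ab}\int_{\{u\le\Lambda\}}\varphi_a''\dd s\le CL^2(\Lambda h)^{1/2}\sum_j\beta_j\le C\Lambda^{1/2}\eps^{1/171}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prn-key}}

Lemma~\ref{lem-dilute} says nothing about $\partial_tW$ where $u$ is large. To avoid that region, let $\Lambda\ge1$ and put
\[
W^\Lambda(t,y)=\max_s\Big(W(t,s)-\frac\Lambda2(s-y)^2\Big).
\]
Then $0\le W^\Lambda-W\le C/\Lambda$. Let $s_*(t,y)$ be the smallest maximizer.

For fixed $\eps$, the function $\partial_tW$ is bounded and Lipschitz in $s$, with constants integrable in $t$. Hence $W^\Lambda$ is absolutely continuous in $t$, and for almost every $t$ the derivative $\partial_tW(t,s)$ exists for all $s$. The function $W(\cdot,s_*)-\frac\Lambda2(s_*-y)^2$, with $s_*$ frozen, touches $W^\Lambda(\cdot,y)$ from below at time $t$. Therefore
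\begin{equation}\label{envelope}
\partial_tW^\Lambda(t,y)=\partial_tW(t,s_*(t,y))\qquad\text{almost everywhere.}
\end{equation}

Fix $t$ and let $\mathcal Y(s)=s-\partial_sW/\Lambda$. At the maximizer we have $\mathcal Y(s_*)=y$ and $u(s_*)\le\Lambda$, so $0\le\mathcal Y'(s_*)\le1$. By the area formula, the image of Lebesgue measure under $y\mapsto s_*$ has a density $\vartheta$ with $0\le\vartheta\le\one_{u\le\Lambda}$. Since $0\le s_*-y\le C/\Lambda$, we also have $\int_\R(1-\vartheta)\dd s\le C/\Lambda$. From the definition of $S$, we get $\|S\|_{L^1_s}\le C$ and
\begin{equation}\label{equi}
\int_\R(1-\vartheta)|S|\dd s\le\int_{a\ne b}\min\Big(1,\frac C{\Lambda|X_{ab}|}\Big).
\end{equation}

Let $\Phi(x)=\Psi(x\cdot e)$ with $\Psi\in C_c^\infty(\R)$. Integration by parts gives
\[
\int\Psi''W\dd s=\int\Phi\dd\mu_\eps+O(h),\qquad\int\Psi''S\dd s=\HH_\Phi[\mu_\eps].
\]
By \eqref{envelope}, $\frac{\mathrm d}{\mathrm dt}\int\Psi''W^\Lambda\dd y=\int\Psi''(\mathcal Y(s))\,\vartheta\,\partial_tW\dd s$. Hence, for a fixed bounded interval $J$,
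\[
D_\eps(\Phi)\le C\Big(h+\frac1\Lambda+\int_0^T\!\!\int_\R(1-\vartheta)|S|+\int_0^T\!\!\int_J\one_{u\le\Lambda}|\partial_tW-S|\Big).
\]
Let $\eps\to0$ and then $\Lambda\to\infty$. By Lemma~\ref{lem-dilute}, \eqref{equi} and \eqref{NC}, we obtain $D_\eps(\Phi)\to0$.

Finally, $D_\eps$ is a seminorm and $D_\eps(\Phi)\le C\|\Phi\|_{W^{2,\infty}}$. If $\Phi$ vanishes on $B(0,R)$, then \eqref{priori} improves this bound by a factor $R^{-2}$. Cutting off in the variable $x\cdot\xi$, we deduce that $D_\eps(e^{ix\cdot\xi})\to0$ for every $\xi\in\R^2$. Fourier inversion and dominated convergence give the result for all $\Phi\in C_c^\infty(\R^2)$.\qed

\section{Proof of Theorem~\ref{thm-main}}

We need two more statements, which are proved in the appendix.

\begin{Lemma}\label{lem-vlasov}
In case {\rm(V)}, let $\sigma=e^{-L}$ and $\mathcal R_a=\int_b(K_0-K_\sigma)(X_{ab})$. Then \eqref{resid} holds.
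\end{Lemma}

\begin{Proposition}\label{prn-ws}
Let $(\bar\rho,\{\bar\xi_\alpha\})$ be a smooth solution of \eqref{W} on $[0,T]$. Assume that $\bar\rho\ge0$ has compact support, and that the points $\bar\xi_\alpha$ are distinct and lie outside this support. Let $\mu=\rho+\sum_\alpha\delta_{\xi_\alpha}$ solve \eqref{weak}, where $\rho(t)\ge0$ has bounded second moment and the $\xi_\alpha$ are continuous. If $(\rho,\{\xi_\alpha\})$ and $(\bar\rho,\{\bar\xi_\alpha\})$ agree at $t=0$, then they agree on $[0,T]$.
\end{Proposition}

Proposition~\ref{prn-key} applies in case (N) with $\mathcal R=0$, and in case (V) by Lemma~\ref{lem-vlasov}.

\medskip\noindent{\bf Convergence of $\mu_\eps$:} For $\Phi\in C_c^\infty(\R^2)$ we have
\[
\Big|\int\Phi\dd\mu_\eps(t)-\int\Phi\dd\mu_\eps(s)\Big|\le C\|\nabla^2\Phi\|_\infty|t-s|+2D_\eps(\Phi).
\]
The measures are tight by \eqref{priori}. So along a subsequence, $\mu_\eps(t)$ converges uniformly in $t$ to a continuous curve $\mu(t)$.

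The kernel of $\HH_\Phi$ is bounded, is continuous off the diagonal, and vanishes on it. The set $\{0<|x-y|\le r\}$ has small measure as $r\to0$. For $\mu_\eps\otimes\mu_\eps$ this follows from \eqref{NC}, and for $\mu\otimes\mu$ from dominated convergence. Hence $\HH_\Phi[\mu_\eps(t)]\to\HH_\Phi[\mu(t)]$ for each $t$, and $\mu$ satisfies \eqref{weak}.

\medskip\noindent{\bf Convergence of $\xi_{\alpha,\eps}$ and $\rho_\eps$:} Let $t_\eps\to t$. Every limit point of $\rho_\eps(t_\eps)$ has no atoms, by \eqref{NC} and because the plasma weights tend to zero. So the atoms of $\mu(t)$ are exactly the $N$ limits of the $\xi_{\alpha,\eps}(t_\eps)$ along any subsequence where these converge. In particular, the atoms are at least $d_0$ apart.

Suppose that $\xi_{\alpha,\eps}$ is not equicontinuous. By the intermediate value theorem, along a subsequence there are $s_\eps,t_\eps\to t$ with $|\xi_{\alpha,\eps}(t_\eps)-\xi_{\alpha,\eps}(s_\eps)|=c\in(0,d_0)$. Then $\mu(t)$ has two atoms at distance $c$, which is impossible. The Arzel\`a-Ascoli theorem completes the proof of (i).

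\medskip\noindent{\bf Identification of the limit:} For the data in (ii), the point vortices all have the same sign. The system \eqref{W} then has a global solution in which they stay apart from each other and from the compact support of the vorticity \cite{MP91,LM09}. Their field is smooth on this support, so the solution is smooth, as for the Euler equation. By Proposition~\ref{prn-ws}, every limit in (i) is this solution. This proves (ii).\qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem-vlasov}}

We use the original variables. The letter $\Pi$ denotes any quantity bounded by $C\exp(C\eps^{-1/20})$. Fix $\alpha$, and put $r=|x-\xi_{\alpha,\eps}|$, $v'=v-\eta_{\alpha,\eps}$ and $E=K_0*\rho_\eps$. Write $[\![F]\!]=\int_0^T\!\iint Ff_\eps\dd x\dd v\dd t$. We use the standard interpolation inequality
\[
\Big\|\int\langle v\rangle^jf_\eps\dd v\Big\|_{\frac{m+2}{j+2}}\le\Pi\Big(\iint\langle v\rangle^mf_\eps\Big)^{\frac{j+2}{m+2}},\qquad0\le j\le m\le3.
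\]
With the Hardy-Littlewood-Sobolev inequality, it gives $\|E\|_4+\|E\|_5\le\Pi$, and then $[\![\langle v\rangle|E|]\!]\le\Pi$.

The computation in Lemma~\ref{lem-mor}, done with the exact kernel, gives $[\![\one_{r\le\lambda}|v'|^2]\!]\le C\lambda/\eps$. For $\lambda\le1$ we split at $|v'|=\lambda^{-1/4}$ and use $f_\eps\le\Pi$ for the smaller velocities. This gives $[\![\one_{r\le\lambda}\langle v'\rangle]\!]\le\Pi\lambda^{5/4}$. Summing over dyadic $\lambda$, we get $[\![\langle v\rangle/r]\!]\le\Pi$ for each $\alpha$. In particular $\int_0^T|\dot\eta_{\alpha,\eps}|\le\Pi$, and so $[\![\langle v'\rangle|\dot v'|]\!]\le\Pi$, where the dot is the time derivative along characteristics.

Next, as in the moment lemma of Lions and Perthame \cite{LP92}, we differentiate $\langle v'\rangle\,v'\cdot\nabla m_\lambda(x-\xi_{\alpha,\eps})$ along characteristics. The derivative is $\eps^{-1}\langle v'\rangle\nabla^2m_\lambda[v']+O(\langle v'\rangle|\dot v'|)$. Hence $[\![\one_{r\le\lambda}|v'|^3]\!]\le\Pi\lambda$. Splitting at $|v'|=\lambda^{-1/5}$ and summing again, we obtain
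\begin{equation}\label{near}
[\![\one_{r\le\lambda}\langle v\rangle^2/r]\!]\le\Pi\lambda^{1/5},\qquad0<\lambda\le1.
\end{equation}

The moment $M_3=\iint\langle v\rangle^3f_\eps$ satisfies
\[
\eps\dot M_3\le\Pi\|E\|_5M_3^{4/5}+C\sum_\alpha\iint\frac{\langle v\rangle^2f_\eps}{|x-\xi_{\alpha,\eps}|}.
\]
By \eqref{near}, $M_3\le\Pi$ on $[0,T]$. Thus $\|\rho_\eps\|_{5/2}\le\Pi$, and H\"older's inequality gives
\[
\sup_x\int_{|x-y|\le\sigma}\frac{\rho_\eps(y)}{|x-y|}\dd y\le\Pi\sigma^{1/5}.
\]
This bounds the plasma-plasma part of $\mathcal R$, and \eqref{near} bounds the plasma-charge parts. The point charges are more than $\sigma$ apart. So the left side of \eqref{resid} is at most $\Pi\sigma^{1/5}\le C\exp(C\eps^{-1/20}-\frac15\eps^{-1/19})\le\eps$.\qed

\subsection{Proof of Proposition~\ref{prn-ws}}

Let $\bar\mu=\bar\rho+\sum\delta_{\bar\xi_\alpha}$, and put
\[
\|\Phi\|=|\Phi(0)|+|\nabla\Phi(0)|+\|\nabla^2\Phi\|_\infty,\qquad z(t)=\sup_{\|\Phi\|\le1}\int\Phi\dd(\mu-\bar\mu)(t).
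\]
The function $z$ is bounded. By truncation, \eqref{weak} extends to smooth $\Phi$ with $\|\Phi\|<\infty$, and in the usual way to time-dependent $\Phi$. Choose $r_0>0$ so that each $\bar\xi_\alpha$ stays at distance at least $4r_0$ from the others and from $\operatorname{supp}\bar\rho$. By continuity, it suffices to prove that $z=0$ as long as $|\xi_\alpha-\bar\xi_\alpha|\le r_0$ for all $\alpha$.

\medskip\noindent{\bf Step 1: quantities controlled by $z$.} Let $\chi\ge0$ be a smooth cutoff equal to $1$ on $\bigcup B(\bar\xi_\alpha,2r_0)$ and supported in $\bigcup B(\bar\xi_\alpha,3r_0)$. Then $\int\chi\dd\rho=\int\chi\dd(\mu-\bar\mu)$. Writing $\Phi=(1-\chi)\Phi+\chi\Phi$, we get
\begin{equation}\label{zcontrol}
\int\chi\dd\rho\le Cz,\qquad\Big|\int\Phi\dd(\rho-\bar\rho)\Big|\le Cz\|\Phi\|.
\end{equation}
The masses of $\rho$ and $\bar\rho$ are equal. If they vanish, the rest of this step and Step 3 are not needed. Otherwise, let $y\mapsto\nabla\psi(y)=y+d(y)$ be the Brenier map from $\bar\rho$ to $\rho$. We claim that
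\begin{equation}\label{W2}
\int|d|^2\bar\rho\le Cz.
\end{equation}
This is a form of the Zolotarev-Wasserstein inequality of Bo\l botowski and Bouchitt\'e \cite{BB25}. To prove it, put
\[
\Phi(m)=\min_{y'}\big(\psi(y')+\tfrac12|2m-y'|^2\big)-|m|^2.
\]
Then $-2\le\nabla^2\Phi\le2$ and $\nabla\Phi(y+d/2)=d$. Taylor's formula at $y+d/2$ gives $\Phi(y+d)-\Phi(y)\ge\frac12|d|^2$. The second moments bound $|\nabla\Phi(0)|$, so \eqref{zcontrol} applied to $\Phi-\Phi(0)$ gives \eqref{W2}.

\medskip\noindent{\bf Step 2: evolution of $z$.} Using a smooth radial cutoff, write $K_0=K^r+K^s$. Here $K^r$ is smooth and vanishes near $0$, and $K^s=-\nabla g^s$ with $g^s\in W^{1,1}$ supported in $B(0,r_0)$. The smooth field $b=(K^r*\bar\mu+K^s*\bar\rho)^\perp$ transports $\bar\mu$ and satisfies $|\nabla^jb|\le C\langle x\rangle^{-1-j}$ for $j\le2$.

Solve $\partial_t\Phi+b\cdot\nabla\Phi=0$ backwards from a smooth datum of norm at most $1$. Then $\|\Phi\|\le C$, and $\int\Phi\dd\bar\mu$ is constant. Let $\HH^s_\Phi$ be the quadratic form built with $K^s$ in place of $K_0$. Expanding $\HH^s_\Phi[\rho]$ around $\bar\rho$, we find
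\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\Phi\dd(\mu-\bar\mu)={}&\int\nabla\Phi\cdot\big(K^r*(\mu-\bar\mu)\big)^\perp\dd\mu+\big(\HH_\Phi^s[\mu]-\HH_\Phi^s[\rho]\big)\\
&+\int\bar\rho\,\nabla\Phi\cdot\big(K^s*(\rho-\bar\rho)\big)^\perp\dd x+\HH_\Phi^s[\rho-\bar\rho].
\end{align*}
The first term is $O(z)$ because $\|K^r*(\mu-\bar\mu)\|_\infty\le Cz$. The second is $O(\int\chi\dd\rho)=O(z)$. Up to sign, the third is the integral of $g^s*(\nabla^\perp\bar\rho\cdot\nabla\Phi)$ against $\rho-\bar\rho$. This function is bounded in $W^{2,\infty}$, since $\nabla^\perp\bar\rho\cdot\nabla\Phi$ is bounded and Lipschitz. So the third term is $O(z)$ by \eqref{zcontrol}.

\medskip\noindent{\bf Step 3: the quadratic term.} The kernel $H(x,x')$ of $\HH^s_\Phi$ satisfies $|H|\le C$ and $|\nabla_x\nabla_{x'}H|\le C|x-x'|^{-2}$. With $d=d(y)$ and $d'=d(y')$, the last term above is the integral of
\[
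H(y+d,y'+d')-H(y+d,y')-H(y,y'+d')+H(y,y')
\]
against $\bar\rho(y)\bar\rho(y')$. Since $\bar\rho$ is bounded, the region $|y-y'|\le2(|d|+|d'|)$ contributes at most $C\int|d|^2\bar\rho$. Elsewhere the integrand is at most $C(|d|^2+|d'|^2)|y-y'|^{-2}$. By Jensen's inequality and \eqref{W2},
\[
|\HH^s_\Phi[\rho-\bar\rho]|\le C\int|d|^2\ln(e+|d|^{-2})\bar\rho\le Cz\ln(e+1/z).
\]
We conclude that $z(t)\le C\int_0^tz\ln(e+1/z)$, and Osgood's lemma gives $z=0$.\qed

\end{document}
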